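# Mean-field Heisenberg spins: quasistationary states with lifetimes beyond $N$ and $N^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barré and Gupta showed that the Lenard-Balescu operator vanishes on the stable axisymmetric states of $N$ globally coupled Heisenberg spins with anisotropy $D$. They inferred that these states outlive times of order $N$, and later kinetic theory and simulations point to a lifetime of order $N^2$. We study the exact deterministic dynamics, started from a two-parameter family of smooth axisymmetric states. These states are Vlasov stable, but they are not even local maxima of the entropy. Each has one undamped mode, whose frequency is $x_*>1$ times the half-width of the band of single-spin frequencies. We prove that if $x_*>2r-3$ for an integer $r\ge2$, the state survives with high probability for a time of order $N^{(r-1)/2}$. For every $D$, an open set of these states lives for at least a time of order $N^{1/(8D)}$. This exceeds $N$ for $D<1/8$ and $N^2$ for $D<1/16$. The proof uses no kinetic closure.

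## 1. Introduction

A large system with long-range interactions typically settles first in a stable stationary solution of the Vlasov equation. It leaves this quasistationary state (QSS) only through finite-size effects. At order $1/N$ these are described by the Lenard-Balescu equation, so the usual lifetime is proportional to $N$ [1].

Gupta and Mukamel [2] observed longer lifetimes for the axisymmetric states of an anisotropic mean-field Heisenberg model. Barré and Gupta [3] accounted for this by showing that the Lenard-Balescu operator vanishes on such states. Larger simulations then indicated a lifetime of order $N^2$ [4], and the cancellation was identified as a case of kinetic blocking [5]. Fouvry [6] derived the collision operator at order $1/N^2$, neglecting collective effects. It obeys an H-theorem, and its stationary states have the Boltzmann form. Fouvry and Roule [7] argued that higher orders never drive the relaxation.

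These derivations rest on a formal expansion in $1/N$. What has been proved covers much shorter times. The Vlasov limit holds in general up to times of order $\ln N$ [8]. Caglioti and Rousset [9] reached $N^{1/8}$ near certain stable homogeneous states of particle systems, and the Lenard-Balescu correction has been justified up to a small power of $N$ [10]. We know of no proof of a superlinear lifetime for a fixed, smooth QSS that is not protected by an entropy barrier.

We give such a proof for the model of [2,3], and the exponent can be made as large as desired. The states considered are the axisymmetric Boltzmann profiles, towards which the $1/N^2$ kinetic theory drives the system. We take them in a regime where the true equilibrium breaks the axial symmetry. The system can then gain entropy only by exciting one collective mode. When this mode lies far outside the band of single-spin frequencies, it resonates only with combinations of many spins, and each additional spin costs a factor $N^{-1/2}$. In particular, $N^2$ is not a general time scale for reaching equilibrium in this model.

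Several ingredients come from earlier work. Combining a truncated normal form with an invariant Gibbs measure is the method of Carati, Maiocchi and Bambusi for lattices [11]. Our canonical mode coordinate is a formal version of Weinstein's splitting theorem [12]; see [13] for related transformations of the Vlasov bracket and [14] for negative-energy modes. The near conservation of a fast action is familiar from [15], where the small parameter is a ratio of frequencies. Here all frequencies are fixed and the small parameter is $N^{-1/2}$.

Section 2 recalls the model, and section 3 puts its Klimontovich equation in Hamiltonian form. Section 4 introduces the states. The main theorem is stated and proved in section 5. Section 6 gives examples, and section 7 discusses what remains open.

## 2. The model

The spins are unit vectors $\mathbf S_i$ with canonical coordinates $(\phi_i,u_i)$, where $u_i=S_{iz}$. The Hamiltonian is

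$$H=-\frac N2|\mathbf m|^2+D\sum_{i=1}^Nu_i^2,\qquad \mathbf m=\frac1N\sum_{i=1}^N\mathbf S_i,\qquad D>0. \tag{1}$$

The equations of motion are $\dot\phi_i=\partial H/\partial u_i$ and $\dot u_i=-\partial H/\partial\phi_i$. They conserve $H$, $m_z$ and the product of the area measures $dS=du\,d\phi$.

Write $s=S_x+iS_y=\sqrt{1-u^2}\,e^{i\phi}$ and $M=m_x+im_y$. Then $H=K-Nm_z^2/2$, with

$$K=D\sum_iu_i^2-\frac N2|M|^2. \tag{2}$$

The flows of $H$ and $K$ differ by a rigid rotation about the $z$-axis through the angle $-m_zt$. Our conclusions are invariant under such rotations, so we use the flow of $K$.

## 3. The Klimontovich equation

Let $f_d=N^{-1}\sum_i\delta_{\mathbf S_i}$ and $\langle f,g\rangle=\int fg\,dS$. The single-spin bracket $[g,h]=\partial_\phi g\,\partial_uh-\partial_ug\,\partial_\phi h$ maps smooth functions on the sphere to smooth functions. For smooth $g$, the equations of motion give

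$$\frac d{dt}\langle f_d,g\rangle=\big\langle f_d,[\,g,\;Du^2-\mathrm{Re}(\bar Ms)\,]\big\rangle. \tag{3}$$

Fix a smooth axisymmetric probability density $f_0(u)$, and write $f=f_0+\xi$. A *homogeneous polynomial* of degree $n$ is a functional $F(\xi)=\langle\xi^{\otimes n},\Phi\rangle$, with a smooth complex kernel $\Phi$ on $(\mathbb S^2)^n$. Let $F'$ be its functional derivative. Polynomials carry the Lie-Poisson bracket

$$\{F,F_1\}=\langle f_0,[F',F_1']\rangle+\langle\xi,[F',F_1']\rangle\equiv\{F,F_1\}_0+\{F,F_1\}_1, \tag{4}$$

which satisfies the Leibniz rule and the Jacobi identity. The two parts lower the sum of the degrees by two and by one, respectively.

Up to a constant, $K/N$ is the value at $\xi=f_d-f_0$ of

$$\mathcal K=\mathcal K_1+\mathcal K_2,\qquad \mathcal K_1=D\langle\xi,u^2\rangle,\qquad \mathcal K_2=-\tfrac12|\langle\xi,s\rangle|^2 .$$

Since $f_0$ is axisymmetric, $\{F,\mathcal K_1\}_0=0$. Equation (3) therefore gives, exactly and for every $N$,

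$$\dot F=\{F,\mathcal K\}=LF+\{F,\mathcal K_2\}_1,\qquad LF\equiv\{F,\mathcal K_1\}_1+\{F,\mathcal K_2\}_0. \tag{5}$$

The derivation $L$ preserves the degree and represents the linearized Vlasov dynamics. The other term raises the degree by one.

We measure the distance to $f_0$ in the Sobolev norm $H^{-3}$. With $Y_{lm}$ the orthonormal spherical harmonics, set

$$\Delta^2=\sum_{l,m}\frac{|\langle f_d-f_0,Y_{lm}\rangle|^2}{(1+l(l+1))^3}. \tag{6}$$

A Dirac mass has norm at most one, so $\Delta\le2$. A homogeneous polynomial of degree $n$ obeys $|F|\le C_F\Delta^n$; in particular $|M|\le C\Delta$. Since $H^3\subset C^1$ on the sphere, (3) also gives

$$|\Delta(t)-\Delta(t')|\le V|t-t'|. \tag{7}$$

Here and below, constants do not depend on $N$.

## 4. A class of stationary solutions

For $\beta>0$ and $u_c>0$, consider the Vlasov-stationary state

$$f_0=\frac{p(u)}{2\pi},\qquad p(u)\propto e^{-\beta D(u-u_c)^2},\qquad \int_{-1}^1p\,du=1, \tag{8}$$

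and let $m_0=\int up\,du$. We assume throughout that

$$2p(1)>1+4D. \tag{9}$$

### 4.1 Linear stability

In the variable $x=(m_0\pm\omega)/2D$, the dielectric functions $\epsilon_{\pm1}(\omega)$ of [3] both become

$$\epsilon(x)=1+\frac1{4D}\int_{-1}^1\frac{(1-u^2)p'(u)}{u-x}\,du=1+\frac1{4D}\Big[1-(x^2-1)\int_{-1}^1\frac{p(u)\,du}{(x-u)^2}\Big]. \tag{10}$$

The second form follows by integration by parts. The single-spin frequencies fill the band $x\in[-1,1]$.

Introduce $w=\frac\beta2(1-u^2)p$ and $W_j(x)=\int w(u)(x-u)^{-j}du$. Since $p'=-2\beta D(u-u_c)p$,

$$\epsilon(x)=1+\int\frac{(u-u_c)w(u)}{x-u}\,du=1-W_0+(x-u_c)W_1(x). \tag{11}$$

**Lemma 1.** *The function $\epsilon$ has exactly one zero $x_*$ in $\mathbb C\setminus[-1,1]$. It is real and simple, with $x_*>1$ and $\epsilon'(x_*)>0$. Moreover, $x_*>X$ for every $X>1$ such that*

$$X^2-1>(1+4D)(X-m_0)^2. \tag{12}$$

*Proof.* Extended by zero, $w$ is Lipschitz on $\mathbb R$. Hence $\epsilon$ is continuous up to each side of the cut, and

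$$\mathrm{Im}\,\epsilon(u+i0)=-\pi(u-u_c)w(u),\qquad \epsilon(\pm1)=1+\frac{1-2p(\pm1)}{4D}.$$

The minimum of $p$ is $p(-1)$, so $p(-1)<1/2$ and $\epsilon(-1)>0$. By (9), $\epsilon(1)<0$. As $\epsilon(\infty)=1$, there is a real zero $x_*>1$, and (11) gives

$$W_0-1=(x_*-u_c)W_1(x_*). \tag{13}$$

If $u_c<1$, it follows that $\epsilon(u_c)=1-W_0<0$.

Follow the upper side of the cut from $-1$ to $1$. The value of $\epsilon$ starts on the positive axis, crosses the upper half-plane, and reaches the negative axis at $\min(u_c,1)$. If $u_c<1$, it then stays in the lower half-plane and ends on the negative axis. In both cases its argument increases by $\pi$. By conjugation, the return along the lower side adds another $\pi$. The argument principle gives exactly one zero, counted with multiplicity.

Thus $\epsilon<0$ on $[1,x_*)$, $\epsilon>0$ on $(x_*,\infty)$, and $\epsilon'(x_*)>0$. Finally, Jensen's inequality gives $\int p\,(X-u)^{-2}du\ge(X-m_0)^{-2}$. By (10), condition (12) then implies $\epsilon(X)<0$. ∎

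The state is therefore Vlasov stable in the sense of [3], with one undamped mode outside the band.

### 4.2 The states are out of equilibrium

Let $\mathcal S[f]=-\int f\ln f\,dS$. The equilibrium states maximize $\mathcal S$ at fixed energy and fixed $m_z$.

**Lemma 2.** *Suppose that $u_c<x_*$, which by (13) is equivalent to $W_0>1$. Then $f_0$ is not a local maximum of $\mathcal S$ under these constraints, and every equilibrium state has $M\ne0$.*

*Proof.* The constraints read $\langle f-f_0,u\rangle=0$ and $D\langle f-f_0,u^2\rangle=|M|^2/2$. They imply

$$\mathcal S[f]-\mathcal S[f_0]=\frac\beta2|M|^2-\int f\ln\frac f{f_0}\,dS. \tag{14}$$

The right-hand side is nonpositive when $M=0$.

Set $\sigma=\langle f_0,S_x^2\rangle=W_0/\beta$. Choose a quadratic polynomial $h(u)$ with $\langle f_0,h\rangle=\langle f_0,uh\rangle=0$ and $D\langle f_0,u^2h\rangle=\sigma^2/2$. For small real $\zeta$, the density $f=f_0(1+\zeta S_x+\zeta^2h)$ has $M=\zeta\sigma$ and satisfies the constraints. For this density, (14) equals $\frac12\zeta^2\sigma(W_0-1)+O(\zeta^3)$, which is positive. ∎

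No entropy barrier separates $f_0$ from states of higher entropy, so its long life has a dynamical cause.

## 5. Lifetime under the $N$-spin dynamics

Let $P=f_0^{\otimes N}$ be the law of $N$ independent spins drawn from $f_0$. Our main result is the following.

**Theorem.** *Fix $D,\beta,u_c$ satisfying (9), and an integer $r\ge2$ such that*

$$x_*>2r-3. \tag{15}$$

*There are positive constants $C,c,\eta_0$, depending only on these data, with the following properties.*

*(a) For every $\delta>0$ there is $c_\delta>0$ such that, for all large $N$,*

$$P\Big(\Delta(t)\le C\sqrt{\ln N/N}\ \text{ for all }\ 0\le t\le c_\delta N^{(r-1)/2}\Big)\ge1-\delta.$$

*(b) Let $N\ge3$ and $\sqrt{\ln N/N}\le\eta\le\eta_0$. For every initial law $Q$ with $\int(dQ/dP)^2dP\le e^{N\eta^2}$,*

$$Q\Big(\Delta(t)\le C\eta\ \text{ for all }\ 0\le t\le c\,\eta^{1-r}\Big)\ge1-Ce^{-N\eta^2}.$$

Part (b) applies to independent spins drawn from any density $f$ with $\int(f-f_0)^2/f_0\,dS\le\eta^2$. This density need not be axisymmetric or of Boltzmann form.

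The proof has three parts. We construct a polynomial $G$, close to the squared amplitude of the mode, with $\dot G=O(\Delta^{r+1})$. We show that $\Delta$ is very unlikely to be large while $G$ is small. The invariance of a Gibbs measure then closes the argument.

### 5.1 The linearized dynamics

Say that $g$ has harmonic $k$ if $\partial_\phi g=ikg$. For such $g$, integration by parts gives

$$\langle f_0,[g,h]\rangle=-ik\int f_0'\,gh\,dS. \tag{16}$$

Hence $L\langle\xi,g\rangle=2iD\langle\xi,T_kg\rangle$, where $T_kg=kug$ for $|k|\neq1$, and

$$T_1g=ug+\tau(g)\,s,\qquad \tau(g)=\frac1{4D}\int f_0'\,\bar s\,g\,dS,\qquad T_{-1}\bar g=-\overline{T_1g}.$$

Since $\tau(s/(x-u))=1-\epsilon(x)$, the resolvent of $T_1$ is

$$(x-T_1)^{-1}g=\frac1{x-u}\Big[g+\frac{s}{\epsilon(x)}\,\tau\Big(\frac g{x-u}\Big)\Big]. \tag{17}$$

By Lemma 1, its only singularity outside $[-1,1]$ is a simple pole at $x_*$. The residue is the projector

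$$\Pi g=\frac{g_*}{\epsilon'(x_*)}\,\tau\Big(\frac g{x_*-u}\Big),\qquad g_*=\frac s{x_*-u}.$$

Define the mode amplitude $A=\langle\xi,g_*\rangle$. By the above and (16),

$$LA=2iDx_*A,\qquad\{A,\bar A\}_0=-i\kappa,\qquad\kappa=4D\epsilon'(x_*)>0. \tag{18}$$

A *monomial of type* $(k_1,\dots,k_n)$ is a homogeneous polynomial whose kernel has harmonic $k_j$ in the $j$-th variable. Its *length* is $\sum_j|k_j|$. We call it a *bulk* monomial if its kernel is annihilated by $\Pi$ in each variable with $k_j=1$, and by the conjugate projector in each variable with $k_j=-1$.

Inserting $1=\Pi+(1-\Pi)$, or its conjugate, in these variables writes any monomial as a sum of terms

$$A^a\bar A^bB,\qquad B\text{ bulk}, \tag{19}$$

of the same degree and length. We call $q=a-b$ the *index* of the term. By (16) and (18), the derivations

$$\partial_A=\frac{\{\,\cdot\,,\bar A\}_0}{-i\kappa},\qquad\partial_{\bar A}=\frac{\{\,\cdot\,,A\}_0}{i\kappa}$$

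annihilate bulk monomials, and act on (19) as the ordinary partial derivatives in $A$ and $\bar A$. Thus $X_0=i(A\partial_A-\bar A\partial_{\bar A})$ multiplies (19) by $iq$.

**Lemma 3.** *Let $F$ be a term (19) of degree $n\le r$, length at most $2n-2$, and index $q\neq0$. Then $F=LF_1$ for a term $F_1$ with the same $a$, $b$ and type.*

*Proof.* Let $B$ have type $(k_1,\dots,k_j)$. On the kernel of $B$, the equation amounts to inverting $2iD(qx_*+\sum_lT_{k_l})$, where $T_{k_l}$ acts on the $l$-th variable.

Consider the Banach space of bulk kernels of this type and of class $C^m$. The operators $T_{k_l}$ are bounded on it and commute. Each has spectral radius at most $|k_l|$. This is clear for $|k_l|\ne1$. For $|k_l|=1$ it follows from (17), whose pole is removable on bulk kernels.

The spectral radius is subadditive for commuting operators. That of $\sum_lT_{k_l}$ is therefore at most

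$$\sum_l|k_l|\le2n-2-(a+b)\le2r-3<|q|x_*.$$

The operator is thus invertible for every $m$. The solution is unique, so it is independent of $m$ and smooth. ∎

### 5.2 An approximate constant of motion

We use formal series $\sum_nF_n$, in which $F_n$ is a finite sum of monomials of degree $n$. The symbol $\mathcal O_n$ denotes a series with no term of degree below $n$. No convergence is needed, since the result will be truncated.

Let $\mathcal A_j$ be the space of series whose monomials of degree $n$ have length at most $2n+j$. Then

$$\mathcal A_j\,\mathcal A_l\subset\mathcal A_{j+l},\qquad\{\mathcal A_j,\mathcal A_l\}\subset\mathcal A_{j+l+2}. \tag{20}$$

The first inclusion is immediate. For the second, $\{\,,\}_1$ merges two harmonics $k,k'$ into $k+k'$. It lowers the total degree by one and does not increase the length. By (16), $\{\,,\}_0$ removes two harmonics $k,-k$ with $k\neq0$. It lowers the degree by two and the length by at least two.

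Note that $A\in\mathcal A_{-1}$ and $\mathcal K\in\mathcal A_{-2}$. We call a series $Z$ *canonical* if

$$Z=A+\mathcal O_2,\qquad Z\in\mathcal A_{-1},\qquad\{Z,\bar Z\}=-i\kappa.$$

**Lemma 4.** *A canonical series exists.*

*Proof.* Suppose that $Z=A+\mathcal O_2\in\mathcal A_{-1}$ satisfies $\{Z,\bar Z\}=-i\kappa(1+e_n+\mathcal O_{n+1})$, with $e_n$ homogeneous of degree $n\ge1$. This holds with $n=1$ for $Z=A$. The polynomial $e_n$ is real, and it lies in $\mathcal A_0$ by (20).

Adding to $Z$ a homogeneous polynomial $U$ of degree $n+1$ changes the bracket by $-2i\kappa\,\mathrm{Re}\,\partial_AU+\mathcal O_{n+1}$. Write $e_n$ as a sum of terms (19), and take

$$U=-\frac12\sum\frac{A^{a+1}\bar A^bB}{a+1}\in\mathcal A_{-1}.$$

This cancels $e_n$. Each step changes a single degree of $Z$, so the iteration defines a formal series. ∎

Lemma 3 cannot remove terms of index zero. The next lemma shows that they never appear.

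**Lemma 5.** *Let $Z$ be canonical, and suppose that $\{Z\bar Z,\mathcal K\}=E_n+\mathcal O_{n+1}$ with $E_n$ homogeneous of degree $n$. Then the index-zero part of $E_n$ vanishes.*

*Proof.* Set $\partial_Z=\{\,\cdot\,,\bar Z\}/(-i\kappa)$ and $\partial_{\bar Z}=\{\,\cdot\,,Z\}/(i\kappa)$. These derivations commute, by the Jacobi identity, because $\{Z,\bar Z\}$ is constant. They satisfy $\partial_ZZ=\partial_{\bar Z}\bar Z=1$ and $\partial_Z\bar Z=\partial_{\bar Z}Z=0$. Moreover,

$$\{Z\bar Z,F\}=\kappa\,\mathsf XF,\qquad\mathsf X=i(Z\partial_Z-\bar Z\partial_{\bar Z}).$$

For real $\vartheta$, put $\alpha=e^{i\vartheta}-1$ and

$$R_\vartheta F=\sum_{a,b\ge0}\frac{\alpha^a\bar\alpha^b}{a!\,b!}\,Z^a\bar Z^b\,\partial_Z^a\partial_{\bar Z}^bF .$$

The general term is $\mathcal O_{a+b}$, so each degree receives finitely many contributions. The Leibniz rule gives

$$R_\vartheta(Z\partial_ZF)=(1+\alpha)\,\partial_\alpha R_\vartheta F,$$

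together with the conjugate identity. Hence $\frac d{d\vartheta}R_\vartheta F=R_\vartheta\mathsf XF$. Taking $F=\mathcal K$ and using $R_{2\pi}=R_0$, we obtain

$$\int_0^{2\pi}R_\vartheta\{Z\bar Z,\mathcal K\}\,d\vartheta=0. \tag{21}$$

The operators $\partial_Z-\partial_A$ and $\partial_{\bar Z}-\partial_{\bar A}$ do not lower the degree. The degree-$n$ part of the integrand is therefore

$$\sum_{a,b}\frac{\alpha^a\bar\alpha^b}{a!\,b!}\,A^a\bar A^b\,\partial_A^a\partial_{\bar A}^bE_n.$$

By Taylor's formula, this is $E_n$ with $(A,\bar A)$ replaced by $(e^{i\vartheta}A,e^{-i\vartheta}\bar A)$. Its average over $\vartheta$ is the index-zero part of $E_n$, which vanishes by (21). ∎

**Proposition 6.** *Under (15), there are a real polynomial $G$ and a constant $C_1$ such that, for every $N$ and every configuration,*

$$|G|\le C_1\Delta^2,\qquad\big|G-|A|^2\big|\le C_1\Delta^3,\qquad|\dot G|\le C_1\Delta^{r+1}. \tag{22}$$

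*Proof.* Let $Z$ be canonical and $I=Z\bar Z$. Since $L|A|^2=0$, we have $\{I,\mathcal K\}=\mathcal O_3$.

Suppose that $\{I,\mathcal K\}=E_n+\mathcal O_{n+1}$ with $3\le n\le r$. The polynomial $E_n$ is real. By (20) it lies in $\mathcal A_{-2}$, so its monomials have length at most $2n-2$. By Lemma 5, it is a sum of terms of nonzero index. Lemma 3 then provides a homogeneous $\chi\in\mathcal A_{-2}$ of degree $n$ such that

$$\kappa LX_0\chi=-E_n. \tag{23}$$

Both $L$ and $X_0$ commute with complex conjugation, so we may take $\chi$ real.

The derivation $\{\,\cdot\,,\chi\}$ raises the degree by at least $n-2\ge1$. Its exponential is thus well defined on formal series. It preserves products, brackets and conjugation, and by (20) it preserves each $\mathcal A_j$. It therefore maps $Z$ to another canonical series, and it maps $I$ to

$$\tilde I=I+\{|A|^2,\chi\}_0+\mathcal O_{n+1}=I+\kappa X_0\chi+\mathcal O_{n+1}.$$

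By (5) and (23), $\{\tilde I,\mathcal K\}=\mathcal O_{n+1}$.

After the step $n=r$, we have $I=|A|^2+\mathcal O_3$ and $\{I,\mathcal K\}=\mathcal O_{r+1}$. Let $G$ be the part of $I$ of degree at most $r$. By (5), $\{G,\mathcal K\}$ is a homogeneous polynomial of degree $r+1$. Since $\Delta\le2$, the bounds (22) follow. ∎

### 5.3 A bound on the Gibbs measure

The unnormalized measure

$$d\nu=e^{\beta N|M|^2/2}\,dP\;\propto\;e^{-\beta K+2\beta Du_cNm_z}\prod_idS_i \tag{24}$$

is invariant under the dynamics, and $P\le\nu$. When $W_0>1$, almost all of its mass lies away from $f_0$. We now show that a constraint on $G$ alone restores concentration near $f_0$.

We use two standard inequalities [16]. The first is the bounded differences inequality. If a function of $N$ independent variables changes by at most $b$ when one variable changes, then it exceeds its mean by $z$ with probability at most $e^{-2z^2/(Nb^2)}$. For $\Delta$ we have $b=2/N$ and $\mathbb E_P\Delta^2\le1/N$. Thus $P(\Delta>N^{-1/2}+z)\le e^{-Nz^2/2}$, and integration gives

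$$\mathbb E_P\,e^{N\Delta^2/8}\le3. \tag{25}$$

The second is Bernstein's inequality. The mean of $N$ independent centred variables of variance $v_0$, bounded by $b$, exceeds $z$ with probability at most $\exp[-Nz^2/(2v_0+2bz/3)]$.

**Lemma 7.** *There are positive constants $\Delta_0,\lambda,\theta,C_2$ such that, for all $N$ and all $G_0\ge0$, the set $\mathcal V=\{G\le G_0,\ \Delta\le\Delta_0\}$ satisfies*

$$\int_{\mathcal V}e^{\theta N\Delta^2}d\nu\le C_2\,e^{\lambda NG_0}. \tag{26}$$

*Proof.* Evaluate $W_1$ and $W_2$ at $x_*$, and put $\mu=W_1/W_2>0$. Define

$$y=s-\mu g_*,\qquad Y=\langle\xi,y\rangle=M-\mu A,\qquad v=\langle f_0,|y|^2\rangle>0.$$

Equation (11) gives $\epsilon'(x_*)=W_1-(x_*-u_c)W_2$. Together with (13), this yields

$$\frac{\beta v}2=W_0-\frac{W_1^2}{W_2}=1-\mu\,\epsilon'(x_*)<1. \tag{27}$$

Choose $\gamma>1$ with $\gamma^3\beta v/2<1$, and set $\gamma'=\gamma/(\gamma-1)$ and $\lambda=\beta\gamma'\mu^2/2$.

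We have $|M|^2\le\gamma|Y|^2+\gamma'\mu^2|A|^2$. On $\mathcal V$, (22) gives $|A|^2\le G_0+C_1\Delta_0\Delta^2$. By Hölder's inequality, the integral in (26) is at most

$$e^{\lambda NG_0}\Big(\mathbb E_P\big[\mathbf 1_{\Delta\le\Delta_0}\,e^{\beta\gamma^2N|Y|^2/2}\big]\Big)^{1/\gamma}\Big(\mathbb E_P\,e^{\gamma'(\theta+\lambda C_1\Delta_0)N\Delta^2}\Big)^{1/\gamma'}.$$

For small $\theta$ and $\Delta_0$, the last factor is bounded by (25).

For the middle factor, note that $y$ has harmonic one. Its projection on any direction of the complex plane is therefore centred, with variance $v/2$. If $|Y|\ge z$, then one of the projections of $Y$ on $J$ equally spaced directions is at least $z\cos(\pi/J)$. Also, $|Y|\le C\Delta_0$ when $\Delta\le\Delta_0$, so only $z\le C\Delta_0$ matters. For $J$ large and $\Delta_0$ small, Bernstein's inequality gives

$$P(|Y|\ge z,\ \Delta\le\Delta_0)\le J\exp\Big(-\frac{Nz^2\cos^2(\pi/J)}{v+C'\Delta_0}\Big)\le Je^{-Nz^2/(\gamma v)}.$$

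Since $\beta\gamma^2/2<1/(\gamma v)$, the middle factor is bounded uniformly in $N$. ∎

### 5.4 Proof of the theorem

Fix $G_0>0$, $0<\ell\le\Delta_0$ and $T>0$. For a trajectory that starts with $G<G_0$ and $\Delta\le\ell/2$, let $t_1$ be the first time at which $G=G_0$ or $\Delta=\ell$. The trajectory stays in $\mathcal V$ up to $t_1$.

Let $\mathcal E$ be the set of such initial conditions for which $t_1\le T$ and $\Delta(t_1)=\ell$. By (7), each of these trajectories spends a time at least $\ell/2V$ in $\mathcal V\cap\{\Delta\ge\ell/2\}$ before $T$. Markov's inequality, the invariance of $\nu$ and Lemma 7 give

$$P(\mathcal E)\le\nu(\mathcal E)\le\frac{2VT}\ell\,\nu\big(\mathcal V\cap\{\Delta\ge\ell/2\}\big)\le\frac{2VC_2T}\ell\,e^{\lambda NG_0-\theta N\ell^2/4}. \tag{28}$$

It remains to choose the parameters and to control exits through $G=G_0$.

*Part (a).* Put $R=3/\delta$. With $P$-probability at least $1-\delta/3$, we have $N\Delta(0)^2\le R$, and hence $G(0)\le C_1R/N$. Choose

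$$G_0=\frac{C_1R+1}N,\qquad\ell=\Lambda\sqrt{\frac{\ln N}N},\qquad T=c_\delta N^{(r-1)/2},$$

where $\Lambda$ satisfies $\theta\Lambda^2>2r$. For large $N$, we have $\Delta(0)\le\ell/2$ on this event, and $\ell\le\Delta_0$. The bound (28) is $O(N^{r/2-\theta\Lambda^2/4})$, so it is eventually less than $\delta/3$.

An exit through $G=G_0$ before $T$ requires $\int_0^T\mathbf 1_{\mathcal V}|\dot G|\,dt\ge1/N$. We use again $P\le\nu$, Markov's inequality and invariance. By (22) and (26), the probability of this event is at most

$$NT\int_{\mathcal V}C_1\Delta^{r+1}d\nu\le C\,e^{\lambda(C_1R+1)}\,T\,N^{-(r-1)/2}.$$

This is less than $\delta/3$ for small $c_\delta$. Outside the three exceptional events, $t_1>T$, which proves (a).

*Part (b).* By the Cauchy-Schwarz inequality, every event $\mathcal B$ satisfies $Q(\mathcal B)\le e^{N\eta^2/2}P(\mathcal B)^{1/2}$. With (25), this gives $Q(\Delta(0)>5\eta)\le2e^{-N\eta^2}$. Otherwise $G(0)\le25C_1\eta^2$. Choose

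$$G_0=(25C_1+1)\eta^2,\qquad\ell=\Lambda\eta,\qquad T=c\,\eta^{1-r},$$

with constants that satisfy

$$\Lambda\ge10,\qquad\frac{\theta\Lambda^2}4\ge\lambda(25C_1+1)+\frac r2+3,\qquad c\le1,\qquad cC_1\Lambda^{r+1}<1,\qquad\eta_0=\frac{\Delta_0}\Lambda.$$

Up to time $\min(t_1,T)$, the change in $G$ is at most $C_1\ell^{r+1}T<\eta^2$. An exit through $G=G_0$ before $T$ is thus impossible.

Since $N\eta^2\ge\ln N$, we have $T/\ell\le\eta^{-r}\le e^{rN\eta^2/2}$. Hence (28) gives $P(\mathcal E)\le Ce^{-3N\eta^2}$, and $Q(\mathcal E)\le C^{1/2}e^{-N\eta^2}$. This proves (b). ∎

## 6. Examples of long-lived states

Take $u_c=1$ and $\beta D=5$, so that $p(u)\propto e^{-5(1-u)^2}$. Comparison with the untruncated half-Gaussian gives

$$p(1)\ge2\sqrt{5/\pi}>2.5,\qquad m_0\ge1-1/\sqrt{5\pi}>0.747.$$

Condition (9) holds for all $D\le1$. Since $u_c=1<x_*$, Lemma 2 shows that the state is out of equilibrium. Checking (12) at $X=2r-3$ gives the following bounds for this one profile.

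| $D$ | $X$ | $X^2-1$ | $(1+4D)(X-m_0)^2$ | $r$ | Lifetime at least of order |
|---|---|---|---|---|---|
| 0.08 | 5 | 24 | $<23.9$ | 4 | $N^{3/2}$ |
| 0.04 | 9 | 80 | $<79.1$ | 6 | $N^{5/2}$ |
| 0.01 | 37 | 1368 | $<1367$ | 20 | $N^{19/2}$ |

Narrower profiles give a statement valid for every anisotropy.

**Corollary.** *For every $D>0$, there is a nonempty open set of parameters $(\beta,u_c)$ for which the state (8) is Vlasov stable, is not a local entropy maximum, and satisfies the theorem with*

$$\frac{r-1}2=\frac12\Big\lceil\frac1{4D}\Big\rceil\ge\frac1{8D}.$$

*Proof.* Take $u_c=1$ and let $\beta\to\infty$. Then $p(1)\to\infty$ and $m_0\to1$. For large $\beta$, condition (9) holds, and $W_0>1$ by (13).

If $r=2$, condition (15) follows from Lemma 1. Otherwise, $X=2r-3$ satisfies $1<X<1+1/(2D)$. This is exactly (12) at $m_0=1$, so (12) holds for large $\beta$.

Conditions (9), (12) and $W_0>1$ are strict inequalities, and they persist for nearby parameters. ∎

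The exponent is at least $3/2$ for $D<1/8$, and at least $5/2$ for $D<1/16$.

## 7. Conclusions

For the states (8), the superlinear lifetime inferred in [3] from the Lenard-Balescu operator is a theorem about the $N$-spin dynamics whenever $x_*>5$. When $x_*>9$, the lifetime also exceeds the $N^2$ scale of three-body kinetic theory. This is consistent with the equation of [6], for which Boltzmann profiles are stationary. It shows that reaching a stationary state of that equation need not mean reaching equilibrium, and that the remaining stage can last longer than any prescribed power of $N$.

The result has limits. It concerns Boltzmann profiles and their small perturbations, so it does not cover the water bags simulated in [2,3]. It gives a superlinear exponent only at weak anisotropy. It is also only a lower bound on the lifetime.

A heuristic argument, which we have not proved, suggests that the true exponent is twice ours. For $2r-3<x_*<2r-1$, the length bound allows the first resonance between the mode and $r$ spins. If the corresponding term in $N\dot G$, of size $N^{-(r-1)/2}$, is nonzero and decorrelates in a time of order one, then $NG$ diffuses at a rate of order $N^{1-r}$. The entropy gain of Lemma 2 should bias this diffusion towards exponential growth, giving a lifetime of order $N^{r-1}\ln N$. The exponent would then jump by one each time $x_*$ crosses an odd integer. Proving this would require mixing estimates on very long times, which the present argument avoids.
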